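\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\av}{av}

\title{Nonlinear Wave Equations with square integrable Potentials -- Well-posedness for thermal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the deterministic wave equation for a string in a potential $V$ on $\R^d$, started from a Brownian position and a white noise velocity. Global well-posedness and invariance of the Gibbs measure are classical for regular potentials. We prove both, in every dimension $d$, for every locally square integrable $V$ whose negative part is in the Kato class. The potential may be unbounded and need not have any smoothness. For $d=1$ we show that square integrability is necessary for the convergence we obtain.
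\end{abstract}

\section{Introduction}

We consider the semilinear wave equation
\begin{equation}\label{NLW}
\partial_t^2u(t,x)=\partial_x^2u(t,x)-\nabla V(u(t,x)),\qquad (t,x)\in(0,\infty)\times\R,
\end{equation}
for a string with values in $\R^d$, with $u(0,\cdot)=u_0$ and $\partial_tu(0,\cdot)=u_1$. The data are thermal: $u_0$ is a Brownian path and $u_1$ is an independent white noise. This is the local behaviour of a sample from the Gibbs measure
$$
\exp\Big\{-\int\big(\tfrac12|u_1|^2+\tfrac12|\partial_xu_0|^2+V(u_0)\big)dx\Big\}\,du_0\,du_1 .
$$
The equation contains no random forcing.

The Gibbs measure is constructed by the Feynman--Kac formula, which needs neither smoothness nor boundedness of $V$. The known constructions of a flow preserving it, due to Friedlander \cite{Fri}, Zhidkov \cite{Zhi} and McKean and Vaninsky \cite{MV}, use a locally Lipschitz force. For deterministic data some such condition is needed, since \eqref{NLW} contains Newton's equation; see also \cite{CFLM}. The problem we address is whether the dynamics is well posed for the singular potentials to which the Feynman--Kac formula is usually applied.

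Two earlier works are closest. Ammari, Farhat and Sohinger \cite{AFS} obtain global solutions for almost all data, without uniqueness, when the force is integrable against the Gibbs measure. Bechtold, Harang and Rana \cite{BHR}, extending \cite{CG}, show that sufficiently rough data on two characteristics restore well-posedness. Their theorem asks for more than two derivatives of the averaged force, so for Brownian data it applies only to forces of positive regularity. For wave equations forced by a Brownian sheet see \cite{BDMP}.

We prove that \eqref{NLW} is globally well posed whenever
\begin{equation}\label{class}
V\in L^2_{loc}(\R^d)\quad\text{and}\quad V_-=\max(-V,0)\text{ belongs to the Kato class}.
\end{equation}
The solution is the limit of the classical solutions for mollified potentials, and on a circle it preserves the Gibbs measure. Some features of the result are the following.

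\begin{itemize}
\item Condition \eqref{class} is the usual form of Kato's criterion for essential self-adjointness of $-\frac12\Delta+V$, see \cite{Kato,Simon}. It covers $N$ strings in $\R^3$ with Coulomb or Newtonian interaction, $V=\sum_{i<l}e_{il}|y_i-y_l|^{-1}$, for any signs of $e_{il}$. It also covers potentials which are unbounded on every open set.

\item The general theory of flows of Sobolev vector fields \cite{DL,AF} requires a derivative of the force, hence two derivatives of $V$. Here none is required. For $d\ge5$ the class \eqref{class} is supercritical for the scaling of \eqref{NLW} which preserves the data.

\item The approximations converge in a norm which controls the energy of the nonlinear part of the solution. For $d=1$ they are unbounded in this norm for \emph{every} $V\in L^1_{loc}\setminus L^2_{loc}$.

\item Uniqueness holds among solutions which depend causally on the data, differ from the free wave by a function of finite energy flux, and have bounded compression in the spirit of \cite{DL}. The last condition is automatic for $d=1$. We make no claim about other weak solutions.
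\end{itemize}

The mechanism is as follows. In null coordinates the equation reads
$$
u(r,s)=a+B_r+W_s-\int_0^r\!\!\int_0^s1_{\{r'+s'\ge1\}}\nabla V(u(r',s'))\,ds'dr',
$$
with independent Brownian motions $B$ and $W$. Integration along a Brownian path removes a derivative from the integrand, which is the It\^o--Tanaka trick of \cite{Zvo,FGP}. We use it once in $r$ and once in $s$, so the linearized equation involves the size of $V$ in place of $\nabla^2V$. The resulting inequality for the difference of two solutions has coefficients which are only square integrable, and we do not iterate it. We select one level at which the coefficients have small mass and show that the difference cannot cross that level. This is a two-parameter relative of the logarithmic estimates in \cite{CDL,CJ}.

Section \ref{Calculus} contains two lemmas on stochastic integrals in the plane, and Section \ref{Framework} defines solutions. In Section \ref{Characteristics} we construct the nonlinear term, and in Section \ref{Stability} we compare two solutions. Section \ref{Gibbs} derives bounds from the Gibbs measure. The main results, Theorems \ref{Main} and \ref{Circle} and Proposition \ref{Sharp}, are stated and proved in Section \ref{MainSection}.

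\section{Basic concepts of stochastic calculus in the plane}\label{Calculus}

Let $a$ be a standard Gaussian vector and $B,W$ standard Brownian motions in $\R^d$, all independent. On $\Sigma=[0,1]^2$ let $\F_{r,s}$ be the completed $\sigma$-algebra generated by $a$, $B|_{[0,r]}$ and $W|_{[0,s]}$. A jointly measurable field $\phi$ is \emph{adapted} if $\phi(r,s)$ is $\F_{r,s}$-measurable. A random set is adapted if its indicator is.

A rectangle is a product $R=I\times I'\subset\Sigma$ of closed intervals. We write $f(R)$ for the rectangular increment of $f$, and $\osc(f;R)=\sup_{R'\subset R}|f(R')|$.

A bounded adapted field can be integrated against $dB_r$ in the filtration $(\F_{r,1})$ and against $dW_s$ in the filtration $(\F_{1,s})$. We suppress the coordinates of $B$ and $W$. We use the following standard facts, cf.\ \cite{CW}. Iterated integrals against $dr$ or $dB_r$, and $ds$ or $dW_s$, can be taken in either order and have continuous versions. An integral vanishes a.s.\ on any event on which its integrand vanishes. A continuous martingale $m$ with respect to $(\F_{r,s})$ satisfies Cairoli's inequality $E\sup m^2\le16E\,m(1,1)^2$. In particular
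\begin{equation}\label{Cairoli}
E\sup_{R'\subset R}\Big|\iint_{R'}\phi\,dB\,dW\Big|^2\le C\,E\iint_R\phi^2 .
\end{equation}

A \emph{gauge} is a measurable random function $G(R)\ge0$ which increases with $R$ and satisfies $E\,G(R)^2\le\nu(R)$ for all $R$, where $\nu$ is a deterministic finite measure on $\Sigma$. We call $\nu(\Sigma)$ its \emph{mass}.

\begin{lemma}\label{Peeling}
Let $\rho\ge0$ and $\phi$ be bounded adapted fields with $\phi=0$ where $\rho=0$. Put $\psi=|\phi|/\rho$, with $0/0=0$. There is a gauge $G$ of mass at most $CE\iint_\Sigma\rho^2$ with the following property. Let $R=I\times I'$, let $\theta:I\to[0,1]$ and $\vartheta:I'\to[0,1]$ be concave, and let $\gamma$ be bounded, all deterministic. Then, a.s.\ on the event that $\psi$ is bounded,
\begin{align*}
\Big|\iint_R\theta(r)\vartheta(s)\phi\,dB_r\,dW_s\Big|&\le G(R)\sup_R\psi,\\
\Big|\iint_R\theta(r)\gamma(s)\phi\,dB_r\,ds\Big|&\le G(R)\,\big\|\gamma\sup_{r\in I}\psi(r,\cdot)\big\|_{L^2(I')},\\
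\iint_R|\gamma(r,s)\phi|\,dr\,ds&\le G(R)\,\|\gamma\psi\|_{L^2(R)},
\end{align*}
and the second bound also holds with the two variables exchanged.
\end{lemma}

\begin{proof}
We construct a gauge for each bound and add them. The third bound is the Cauchy--Schwarz inequality with $G(R)=\|\rho\|_{L^2(R)}$.

For $m\in\mathbb Z$ let $\phi_m=2^{-m}\phi1_{\{2^{m-1}<\psi\le2^m\}}$. Then $\phi=\sum_m2^m\phi_m$ in $L^2(\Omega\times\Sigma)$ and $\sum_m\phi_m^2\le\rho^2$. Put
$$
G(R)^2=\sum_m\sup_{R'\subset R}\Big|\iint_{R'}\phi_m\,dB\,dW\Big|^2 .
$$
By \eqref{Cairoli} this is a gauge of the stated mass. Both $\theta$ and $\vartheta$ are averages of indicators of subintervals, so $|\iint_R\theta\vartheta\phi_m\,dB\,dW|\le G(R)$. This integral vanishes when $2^{m-1}\ge\sup_R\psi$. Summing a geometric series gives the first bound with $4G$.

The same argument for fixed $s$ gives $|\int_I\theta\phi\,dB_r|\le4G(I,s)\sup_{r\in I}\psi(r,s)$. Here $G(I,s)$ increases with $I$, and $E\,G(I,s)^2\le CE\int_I\rho^2dr$ by Doob's inequality. The second bound follows with $G(R)^2=16\int_{I'}G(I,s)^2ds$.
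\end{proof}

The next lemma replaces a restriction to an event by an adapted cut-off.

\begin{lemma}\label{Cutoff}
If $P(\Omega')\ge1-\eps$, there is an adapted set $\A$ such that $P(\A=\Sigma)\ge1-64\eps$ and $E\iint_\A\phi\le2E[1_{\Omega'}\iint_\Sigma\phi]$ for all adapted $\phi\ge0$.
\end{lemma}

\begin{proof}
The martingale $m(r,s)=P(\Omega\setminus\Omega'\,|\,\F_{r,s})$ has a continuous version. Indeed, this holds for the martingale of a product $f(a,B)g(W)$, and extends to $L^2$ by Cairoli's inequality. Take $\A=\{m\le1/2\}$. Then $E\sup m^2\le16\eps$ and $1_\A\le2(1-m)$.
\end{proof}

\section{Framework and notion of solution}\label{Framework}

For a potential $V$ let
$$
\kappa_V(t)=\sup_{y\in\R^d}E\int_0^tV_-(y+B_r)\,dr .
$$
We denote by $\K$ the class \eqref{class}, that is, $V\in L^2_{loc}$ and $\kappa_V(t)\to0$ as $t\to0$. We say that $V_n\to V$ in $\K$ if $V_n\to V$ in $L^2_{loc}$ and $\sup_n\kappa_{V_n}(t)\to0$ as $t\to0$. Mollification and multiplication by a cut-off do not increase $\kappa_V$. Hence every $V\in\K$ is such a limit of functions in $C_c^\infty$.

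Let $u_0(0)$ be a standard Gaussian vector, and let $u_0-u_0(0)$ and $\Xi$ be two-sided Brownian motions in $\R^d$, all independent. Put $u_1=\Xi'$. By the \emph{data on an interval} we mean the values of $u_0$ and the increments of $\Xi$ on it. The free wave is
$$
w(t,x)=\varphi_+(x+t)+\varphi_-(x-t),\qquad\varphi_\pm=\tfrac12(u_0\pm\Xi).
$$
Let $\triangle_L=\{(t,x):0\le t\le L-|x|\}$.

\begin{defn}\label{Solution}
Let $V\in L^2_{loc}$. A continuous random field $u=w+v$ on $[0,\infty)\times\R$ with $v(0,\cdot)=0$ is a \emph{solution} of \eqref{NLW} if the following hold for every $L$.
\begin{itemize}
\item[(S1)] $u(t,x)$ is a.s.\ a measurable function of the data on $[x-t,x+t]$.
\item[(S2)] Almost surely, the restrictions of $v$ to the characteristic segments in $\triangle_L$ are bounded in $H^1$.
\item[(S3)] For every $\eps>0$ there are a number $M$ and an event $\Omega'$ with $P(\Omega')\ge1-\eps$ such that $E[1_{\Omega'}\iint_{\triangle_L}g(u)]\le M\|g\|_1$ for all Borel $g\ge0$.
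\item[(S4)] For some smooth $V_n\to V$ in $L^2_{loc}$ we have, uniformly on $\triangle_L$ in probability,
$$
v(t,x)=-\lim_{n\to\infty}\frac12\int_0^t\!\!\int_{|x'-x|\le t-t'}\nabla V_n(u(t',x'))\,dx'dt' .
$$
\end{itemize}
\end{defn}

We show in Section \ref{Characteristics} that under (S1)--(S3) the limit in (S4) exists and does not depend on the sequence. If $\nabla V\in L^1_{loc}$, then (S3) shows that (S4) is the usual Duhamel formula.

A family of fields satisfying (S1) has \emph{bounded compression} if (S3) holds with $M$ independent of the member; the event may vary. At the cost of doubling $\eps$ and $M$, we can replace $\Omega'$ by the event that its conditional probability given the data on $[-L,L]$ is at least $1/2$. We can also intersect it with an event on which a given density is bounded. So bounded compression, like tightness and convergence in probability, is unaffected when the law of the data on $[-L,L]$ is replaced by an equivalent one.

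The substitution $u\mapsto L^{-1/2}u(Lt,Lx)$, $V\mapsto LV(\sqrt L\,\cdot)$ therefore reduces all statements on $\triangle_L$ to $L=1$. In the coordinates $t=r+s-1$, $x=s-r$, the triangle $\triangle_1$ becomes $D=\{(r,s)\in\Sigma:r+s\ge1\}$ and
$$
w(r,s)=a+B_r+W_s .
$$
Here $a=\varphi_+(-1)+\varphi_-(1)$, and
$$
B_r=\varphi_-(1-2r)-\varphi_-(1),\qquad W_s=\varphi_+(2s-1)-\varphi_+(-1)
$$
are independent standard Brownian motions. The vector $a+B_{1/2}+W_{1/2}=u_0(0)$ is independent of them and has a positive density. After an equivalent change of measure we are thus in the setting of Section \ref{Calculus}.

We put $v=0$ and $u=w$ on $\Sigma\setminus D$. By (S1), $u$ is adapted. Condition (S4) becomes $v=\lim\I_{V_n}(u)$, where
$$
\I_U(u)(r,s)=-\int_0^r\!\!\int_0^s1_D\nabla U(u),
$$
and (S2) says that the flux
$$
\Fl(v)=\sup_r\int_0^1|\partial_sv|^2ds+\sup_s\int_0^1|\partial_rv|^2dr
$$
is finite.

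For $d=1$, (S3) follows from (S1) and (S2). Given $g\in C_c(\R)$, choose $\Phi$ with $\Phi''=2g$ and $|\Phi'|\le2\|g\|_1$. It\^o's formula for $\Phi(u(r,\cdot))$ gives $E[1_{\{\Fl(v)\le M\}}\int_0^1g(u)\,ds]\le C(1+\sqrt M)\|g\|_1$.

For a continuous $f$ on $\Sigma$ vanishing on the axes, let $\|f\|_*$ be the infimum of $\|p\|_2+\|q\|_2$ over $p,q\ge0$ such that
$$
|f(I\times I')|\le\min\Big(\int_Ip,\int_{I'}q\Big)\quad\text{for all rectangles.}
$$
This norm dominates $\sup|f|$ and $\Fl(f)^{1/2}$. By weak compactness it is lower semicontinuous under uniform convergence, hence complete. For $f\in C^1$ the optimal functions are $p=\sup_s|\partial_rf|$ and $q=\sup_r|\partial_sf|$, so $\|f\|_*$ also controls the energy norm of $f$ on every line $t=\text{const}$. We denote the corresponding norm on $\triangle_L$ by $\|\cdot\|_{*,L}$.

\section{Estimates along characteristics}\label{Characteristics}

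In this section and the next, $u=w+v$, where $v$ is continuous and adapted, vanishes outside $D$, and has finite flux a.s. We fix $M$ and an event $\Omega'$ with $P(\Omega')\ge1-\eps$, and consider the conditions
\begin{align}
&E\Big[1_{\Omega'}\iint_\Sigma g(u)\Big]\le M\|g\|_1\quad\text{for all Borel }g\ge0,\label{A1}\\
&\Fl(v)\le M\quad\text{on }\Omega'.\label{A2}
\end{align}
The densities of $w(r,s)$ are bounded by $1$, so (S2) and (S3) allow us to arrange both for any $\eps$. Let $\A$ be given by Lemma \ref{Cutoff}, and put
$$
\Omega_0=\Omega'\cap\{\A=\Sigma\},\qquad E_0[\,\cdot\,]=E[1_{\Omega_0}\,\cdot\,].
$$
Then $P(\Omega_0)\ge1-65\eps$, and \eqref{A1} implies
\begin{equation}\label{Occ}
E\iint_\A g(u)\le2M\|g\|_1 .
\end{equation}
Constants $C$ may depend on $d$ and $M$. Given $k\ge1$ we always write
$$
h=k^{-2},\qquad I_r=[r-h,r]\cap[0,1].
$$

Along a Brownian path, the time integral of $\nabla U$ makes sense for $U\in L^2$, see \cite{FP}. We need a version with a drift. The boundary term is controlled by a superharmonic majorant, as in the theory of Dirichlet forms \cite{FOT}. Let $H^\infty$ be the space of functions with all derivatives in $L^2(\R^d)$.

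\begin{lemma}\label{OneIto}
Assume \eqref{A1}. Let $U\in H^\infty$ and $k\ge1$. There are a function $\rho\ge0$ with $\|\rho\|_2\le C\|U\|_2$ and a random field $Y$ with $E_0\iint_\Sigma Y^2\le Ch\|U\|_2^2$ such that for every $(r,s)$, a.s.,
\begin{equation}\label{mU}
m(r,s):=\sup_{I\subset I_s}\Big|\int_I\nabla U(u(r,s'))\,ds'\Big|\le Y(r,s)+C\int_{I_s}\big(\rho(u)|\partial_sv|\big)(r,s')\,ds' .
\end{equation}
For $k=1$ the field $Y$ can be chosen independent of $s$. The same holds with $r$ and $s$ exchanged, with the same $\rho$.
\end{lemma}

\begin{proof}
It suffices to treat one component $\partial_iU$, with $U\neq0$. Let
$$
\Phi=(k^2-\tfrac12\Delta)^{-1}\partial_iU,\qquad\mathcal E(f)=k^2\|f\|_2^2+\tfrac12\|\nabla f\|_2^2 .
$$
By Plancherel's theorem $\mathcal E(|\Phi|)=\mathcal E(\Phi)\le2\|U\|_2^2$. The minimizer of $\mathcal E$ on the closed convex set $\{f\in H^1:f\ge|\Phi|\}$ satisfies $\frac12\Delta f\le k^2f$ in distributions. Since $\Phi$ is Lipschitz, mollifying the minimizer gives $\Psi\in H^\infty$ with
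$$
\Psi\ge0,\qquad\tfrac12\Delta\Psi\le k^2\Psi,\qquad|\Phi|\le\Psi+k^{-1}\|U\|_2,\qquad\mathcal E(\Psi)\le2\|U\|_2^2 .
$$
Put $\rho=k|\Phi|+k\Psi+|\nabla\Phi|+|\nabla\Psi|$.

The process $X=u(r,\cdot)$ is a semimartingale with $dX=dW+\partial_sv\,ds$. Let $s_0$ be the left end of $I_s$. For $s'\in I_s$, It\^o's formula gives
\begin{align*}
\int_{s_0}^{s'}\partial_iU(X)&=\Phi(X_{s_0})-\Phi(X_{s'})+\int_{s_0}^{s'}k^2\Phi(X)+\int_{s_0}^{s'}\nabla\Phi(X)\cdot dX,\\
\Psi(X_{s'})&\le\Psi(X_{s_0})+\int_{s_0}^{s'}k^2\Psi(X)+\int_{s_0}^{s'}\nabla\Psi(X)\cdot dX .
\end{align*}
The second line bounds $|\Phi(X_{s'})|$ in the first. This proves \eqref{mU} with
$$
Y(r,s)=C\Big(k^{-1}\|U\|_2+k^{-1}\rho(X_{s_0})+k\int_{I_s}\rho(X)+N^*\Big),
$$
where $N^*$ is the sum of the suprema over $s'\in I_s$ of the absolute values of the two $dW$-integrals. On $\Omega_0$ we may insert $1_\A$ everywhere. Doob's inequality then yields
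$$
E_0Y(r,s)^2\le Ch\|U\|_2^2+ChE\big[1_\A\rho^2(u)\big](r,s_0)+CE\int_{I_s}\big(1_\A\rho^2(u)\big)(r,s')\,ds' .
$$
Now integrate over $\Sigma$, using \eqref{Occ} and, where $s_0=0$, the bounded density of $u(r,0)=w(r,0)$. For $k=1$ we have $s_0=0$ and $Y(r,s)\le Y(r,1)$, and we use $Y(r,1)$.
\end{proof}

\begin{prop}\label{Nonlinear}
Assume \eqref{A1} and \eqref{A2}. The linear map $U\mapsto\I_U(u)$ extends continuously from $H^\infty$ to a map $L^2(\R^d)\to L^2(\Omega_0;C(\Sigma))$. For all $U\in L^2$ and $k\ge1$,
$$
E_0\|\I_U(u)\|_*^2+E_0\iint_\Sigma k^6\osc(\I_U(u);I_r\times I_s)^2\,dr\,ds\le C\|U\|_2^2 .
$$
\end{prop}

\begin{proof}
Let $U\in H^\infty$. On $\Omega_0$ the square of the last integral in \eqref{mU} is at most $M\int_{I_s}\rho^2(u)$. Hence $E_0\iint m^2\le Ch\|U\|_2^2$. The sections of $D$ are intervals, so
$$
\osc(\I_U(u);I_r\times I_s)\le\int_{I_r}m(r',s)\,dr' .
$$
The second term of the claim is therefore at most $k^6h^2E_0\iint m^2\le C\|U\|_2^2$. For the first term take $k=1$, $p=m(\cdot,1)$, and the symmetric choice of $q$. The general case follows by density and Fatou's lemma.
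\end{proof}

Let $\chi\in C_c^\infty$ equal $1$ near the ball $\{|y|\le b\}$. On the event $\{\sup_\Sigma|u|\le b\}$ we have $\I_{V_n}(u)=\I_{\chi V_n}(u)$. Thus the limit in (S4) exists for every smooth $V_n\to V$ in $L^2_{loc}$, and on this event it equals $\I_{\chi V}(u)$.

For classical solutions the flux is controlled by the compression.

\begin{lemma}\label{Flux}
Let $V_n\in C_c^\infty$ be bounded in $L^2_{loc}$, and let $u_n=w+v_n$ solve $v_n=\I_{V_n}(u_n)$. If $(u_n)$ has bounded compression and $\sup_\Sigma|u_n|$ is tight, then $\Fl(v_n)$ is tight.
\end{lemma}

\begin{proof}
Given $\eps$, choose $M$, $b$ and events $\Omega'$ for which \eqref{A1} holds and on which $\sup|u_n|\le b$. We drop the index $n$ and apply Lemma \ref{OneIto} to $U=\chi V_n$ with $k=1$, in both directions. Note that $v\in C^1$. Put
$$
p(r)=\sup_s|\partial_rv|,\qquad\xi(r)=\|\partial_sv(r,\cdot)\|_2,\qquad\varrho(r)=\|\rho(u(r,\cdot))\|_2 .
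$$
On $\Omega_0$ we get, for almost every $r$ and almost every $s$ respectively,
$$
p(r)\le Y(r)+C\varrho(r)\xi(r),\qquad|\partial_sv(r,s)|\le Y'(s)+C\int_0^r\rho(u(r',s))p(r')\,dr' .
$$
By Minkowski's inequality, $\xi(r)\le\|Y'\|_2+C\|\varrho\|_2\|Y\|_2+C\int_0^r\varrho^2\xi$. Gronwall's lemma gives
$$
\sup\xi\le\big(\|Y'\|_2+C\|\varrho\|_2\|Y\|_2\big)\exp(C\|\varrho\|_2^2).
$$
The three norms have second moments on $\Omega_0$ which are bounded uniformly in $n$. The other half of the flux is symmetric.
\end{proof}

\section{Derivative free stability estimates}\label{Stability}

Fix $V\in L^2(\R^d)$; constants may now depend on $V$. Let $u=w+v$ and $\tilde u=w+\tilde v$ satisfy \eqref{A1} and \eqref{A2} with the same $M$ and $\Omega'$. Assume that
\begin{equation}\label{Two}
v=\I_U(u),\quad\tilde v=\I_{\tilde U}(\tilde u)\quad\text{on }\Omega_0,\qquad\|U-V\|_2+\|\tilde U-V\|_2\le\alpha\le1 .
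\end{equation}
Put $z=v-\tilde v$, $O(R)=\osc(z;R)$ and $K=1+\|v\|_*+\|\tilde v\|_*$.

Let $V=\sum_{j\ge0}\Delta_jV$ be a smooth Littlewood--Paley decomposition. The numbers $c_j=\|\Delta_jV\|_2+2^{-j}$ are square summable. When we treat the $j$-th block we take $k=2^j$. Let
$$
\rho_j=|\Delta_jV|*\big(k^d(1+k|\cdot|)^{-d-1}\big),\qquad\bar\rho_j=\rho_j(u)+\rho_j(\tilde u).
$$
Then $\rho_j$ is bounded, $\|\rho_j\|_2\le Cc_j$, and
\begin{equation}\label{Peetre}
\rho_j(y+y')\le(1+k|y'|)^{d+1}\rho_j(y).
\end{equation}
Define
$$
S_j(r,s)=k^3\big(\osc(v;I_r\times I_s)+\osc(\tilde v;I_r\times I_s)\big).
$$
By Proposition \ref{Nonlinear} and \eqref{Occ},
\begin{equation}\label{Apriori}
E_0K^2\le C,\qquad E_0\|S_j\|_2^2\le C,\qquad E\iint_\A\bar\rho_j^2\le Cc_j^2 .
\end{equation}

For four functions $\omega=(\omega^0,\omega^1,\omega^2,\omega^3)$ on $\Sigma$ and a set $A\subset\Sigma$, let
$$
|\omega|_A^2=\sup_A|\omega^0|^2+\int_0^1\sup_s1_A|\omega^1|^2\,dr+\int_0^1\sup_r1_A|\omega^2|^2\,ds+\iint_A|\omega^3|^2 ,
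$$
with $|\omega|_\emptyset=0$. If $G$ is an increasing function of rectangles, we write $\|G\|_{j,A}$ for this norm of the quadruple
\begin{equation}\label{Quad}
\big(G([0,r]\times[0,s]),\ kG(I_r\times[0,s]),\ kG([0,r]\times I_s),\ k^2G(I_r\times I_s)\big).
\end{equation}
A given point lies in $I_r$ for a set of $r$ of measure at most $h$. From this and Young's inequality,
\begin{equation}\label{GaugeNorm}
E\|G\|_{j,\Sigma}^2\le4\nu(\Sigma)\ \text{ for a gauge},\qquad\|\osc(f;\cdot)\|_{j,\Sigma}\le2\|f\|_* .
\end{equation}

Let $\zeta$ be the quadruple \eqref{Quad} for $G=O$. On $\Omega_0$ choose, path by path, $p$ and $q$ with $\|p\|_2+\|q\|_2\le K$ which bound the increments of both $v$ and $\tilde v$. Put $\bar p(r)=h^{-1}\int_{I_r}p$ and $\bar q(s)=h^{-1}\int_{I_s}q$, and define
\begin{align*}
\omega^0&=\zeta^0,\qquad\omega^1=\zeta^1+\bar p\,\zeta^0,\qquad\omega^2=\zeta^2+\bar q\,\zeta^0,\\
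\omega^3&=\zeta^3+\bar p\,\zeta^2+\bar q\,\zeta^1+(\bar p\bar q+S_j)\zeta^0 .
\end{align*}
These functions occur only in pathwise inequalities. Since $\|\bar p\|_2,\|\bar q\|_2\le K$,
\begin{equation}\label{OmegaNorm}
|\omega|_A\le CK^2|\zeta|_A+\|S_j\|_2\sup_A\zeta^0 .
\end{equation}

Extend $v$ and $\tilde v$ by zero to negative $r$ or $s$, and for a function $f$ on $\R^d$ put
$$
X_f(r,s,y)=f(y+v(r,s))-f(y+\tilde v(r,s)).
$$
The following calculus lemma is proved in the Appendix.

\begin{lemma}\label{Pointwise}
Suppose that $|\nabla^nf|\le k^{n+1}\rho_j$ for $0\le n\le3$. Fix $(r,s)\in\Sigma$ and $y=w(r,s)$, and regard $X_f(\cdot,\cdot,y)$ as a function on the cell $[r-h,r]\times[s-h,s]$. Let $\delta_1$, $\delta_2$ and $\delta_{12}$ denote arbitrary increments within the cell in the first variable, in the second variable, and over a rectangle. Then on $\Omega_0$, with $\sigma=CK^{d+1}\bar\rho_j$,
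$$
|X_f|\le\sigma k^2\omega^0,\quad|\delta_1X_f|\le\sigma k\omega^1,\quad|\delta_2X_f|\le\sigma k\omega^2,\quad|\delta_{12}X_f|\le\sigma\omega^3,
$$
where the right-hand sides are evaluated at $(r,s)$. The same bounds hold if $\zeta$ is replaced by $(k^{-1},0,0,0)$ in the definition of $\omega$.
\end{lemma}

We now estimate the contribution $F_j=\I_{\Delta_jV}(u)-\I_{\Delta_jV}(\tilde u)$ of one block. The factor $k^2$ which comes from differentiating the force disappears.

\begin{lemma}\label{Block}
Let $A_1,A_2,A_3$ be adapted sets which partition $\Sigma$. There are gauges $G_{j,n}$ of mass at most $CE\iint_{\A\cap A_n}\bar\rho_j^2$ such that a.s.\ on $\Omega_0$, for all $R$,
\begin{equation}\label{Fine}
\osc(F_j;R)\le K^{d+1}\sum_{n=1}^3G_{j,n}(R)\Big(K^2\|O\|_{j,R\cap A_n}+\|S_j\|_2\sup_{R\cap A_n}\zeta^0\Big).
\end{equation}
There is also a gauge $G_j'$ of mass at most $Cc_j^2$ such that a.s.\ on $\Omega_0$, for all $R$,
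\begin{equation}\label{Crude}
\osc(F_j;R)\le2^{-j}K^{d+1}\big(K^2+\|S_j\|_2\big)G_j'(R).
\end{equation}
\end{lemma}

\begin{proof}
The right-hand sides increase with $R$ and $F_j$ is continuous. So it suffices to bound $|F_j(R)|$ for one fixed $R=I\times I'$, with gauges which do not depend on $R$. Let $X=X_f$ for $f=\nabla\Delta_jV$. Since $u=\tilde u$ outside $D$,
$$
F_j(R)=-\iint_RX(r,s,w(r,s))\,dr\,ds .
$$
For $j=0$ we split this integral according to the partition and use the bound on $|X_f|$ with the third inequality of Lemma \ref{Peeling}. Assume from now on that $j\ge1$.

\emph{Step 1: It\^o's formula in $r$.} Let $H=2\Delta_y^{-1}$, which is well defined at frequencies of order $k$. Let $\av X(r,s,y)=h^{-1}\int_{r-h}^rX(r',s,y)\,dr'$. The field $H\av X$ is adapted, of class $C^1$ in $r$ and smooth in $y$, with deterministic bounds on these derivatives. On $I$ put $\theta(r)=\min(1,\operatorname{dist}(r,\partial I)/h)$.

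For fixed $s$ we apply It\^o's formula to $\theta(r)(H\av X)(r,s,w(r,s))$, which vanishes at both ends of $I$:
$$
0=\int_I\big(\theta'H\av X+\theta H\partial_r\av X+\theta\av X\big)dr+\int_I\theta\,\nabla H\av X\cdot dB_r .
$$
All integrands are evaluated at $y=w(r,s)$. Consequently
\begin{equation}\label{Identity}
\int_IX\,dr=\int_I\big(\theta_1T_1X+\theta_2T_2X+\theta T_4X\big)dr-\int_I\theta\,T_3X\cdot dB_r,
\end{equation}
where $\theta_1=k(1-\theta)$ and $\theta_2=-k^{-1}\theta'$ have norm at most $\sqrt2$ in $L^2(I)$, and
$$
T_1=k^{-1},\qquad T_2=k^{-1}(k^2H)\av,\qquad T_3=k^{-1}(k\nabla H)\av,
$$
$$
T_4X(r)=h^{-1}\int_{r-h}^r\big(X(r)-X(r')\big)dr'-k^2H\big(X(r)-X(r-h)\big).
$$
Thus $T_1,T_2,T_3$ gain a factor $k^{-1}$, while $T_4$ produces an increment.

\emph{Step 2: It\^o's formula in $s$.} Integrate \eqref{Identity} over $I'$ and exchange the integrals. For fixed $r$, the field $T_iX$ is continuous and adapted in $s$, and has the same frequencies in $y$ as $X$. So the analogue of \eqref{Identity} in $s$ applies to it; call its operators $T_l'$. This writes $F_j(R)$ as a sum of sixteen double integrals. Apart from the deterministic weights, their integrands are
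$$
\phi_{il}(r,s)=(T_l'T_iX)(r,s,w(r,s)),\qquad1\le i,l\le4 .
$$
These fields are bounded, adapted and independent of $R$.

\emph{Step 3: bounds.} Applying at most two of the operators $k^2H$ and $k\nabla H$ to $\nabla\Delta_jV$ gives the convolution of $\Delta_jV$ with $k^{d+1}\varphi(k\,\cdot)$, for a Schwartz function $\varphi$ independent of $j$. Up to a constant, every such function satisfies the hypothesis of Lemma \ref{Pointwise}. Hence on $\Omega_0$
$$
|\phi_{il}|\le CK^{d+1}\bar\rho_j\cdot
\begin{cases}
\omega^0,&i,l\le3,\\
\omega^1,&i=4,\ l\le3,\\
\omega^2,&i\le3,\ l=4,\\
\omega^3,&i=l=4.
\end{cases}
$$
On $\Omega_0$ we may replace $\phi_{il}$ by $\sum_n\phi_{il}1_{\A\cap A_n}$. Apply Lemma \ref{Peeling} to each summand, with $\rho=\bar\rho_j1_{\A\cap A_n}$. We use its first bound if $i=l=3$, its second bound if exactly one index is $3$, and its third bound otherwise.

A variable with index $1$ or $2$ is integrated against $\theta_1^2$ or $\theta_2^2$, which costs at most a constant times a supremum. A variable with index $3$ appears under a supremum, and a variable with index $4$ appears under an $L^2$ norm. These are exactly the four parts of $|\omega|_{R\cap A_n}$. So every term is at most a gauge of the stated mass times $K^{d+1}|\omega|_{R\cap A_n}$, and \eqref{OmegaNorm} gives \eqref{Fine}. The trivial partition and $\zeta=(k^{-1},0,0,0)$ give \eqref{Crude}.
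\end{proof}

The main estimate of the paper is obtained by summing the blocks.

\begin{prop}\label{Stable}
For every $\eta>0$ there is $\alpha>0$, depending only on $\eta$, $d$, $M$ and $V$, such that \eqref{Two} implies
$$
P\big(\Omega_0\cap\{\sup_\Sigma|u-\tilde u|>\eta\}\big)\le\eta .
$$
\end{prop}

\begin{proof}
\emph{Step 1: the frequency cut-off.} Let $\Lambda_J=\sum_{j\le J}c_j$ and $\beta_J=\Lambda_J^2J^{-1}\log J$. Hardy's inequality gives $\sum_J(\Lambda_J/J)^2<\infty$, while $\sum_J(J\log J)^{-1}=\infty$. Hence $\liminf\beta_J=0$. We shall take $J$ large with $\beta_J$ small, and $\alpha=2^{-J}$.

Put $\pi_j=c_j/\Lambda_J$ for $j\le J$, and
$$
\|G\|_A^2=\sum_{j\le J}\pi_j\|G\|_{j,A}^2,\qquad Z(r,s)=\|O\|_{[0,r]\times[0,s]} .
$$
The field $Z$ is adapted, continuous and nondecreasing in each variable. Also $Z(0,0)=0$ and $\sup|z|\le Z(1,1)$.

\emph{Step 2: the level.} Let $m_0=\lfloor J/(4\log_2J)\rfloor$ and $\delta_m=2^{-J/4}J^{-m}$ for $0\le m\le m_0$, so that $\delta_m\ge2^{-J/2}$. The field $g=\sum_{j\le J}\bar\rho_j^2/\pi_j$ satisfies $E\iint_\A g\le C\Lambda_J^2$ by \eqref{Apriori}. The $m_0$ sets $\{\delta_{m+1}<Z\le\delta_m\}$ are disjoint. So there is a deterministic $\delta=\delta_m$ such that, with
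$$
A_1=\{Z\le\delta/J\},\qquad A_2=\{\delta/J<Z\le\delta\},\qquad A_3=\{Z>\delta\},
$$
we have $E\iint_{\A\cap A_2}g\le C\Lambda_J^2/m_0\le C\beta_J$. Apply Lemma \ref{Block} to this partition and put $G_n^2=\sum_{j\le J}G_{j,n}^2/\pi_j$. Each $G_n$ is a gauge, and by \eqref{GaugeNorm}
\begin{equation}\label{Gsmall}
J^{-1}E\|G_1\|_\Sigma^2+E\|G_2\|_\Sigma^2\le C\beta_J .
\end{equation}

\emph{Step 3: the basic inequality.} On $\Omega_0$ we have
$$
z=\sum_{j\ge0}F_j+\I_{U-V}(u)-\I_{\tilde U-V}(\tilde u),
$$
where the series converges by Proposition \ref{Nonlinear}. Let
\begin{align*}
K_*&=K^{d+1}\Big(K^2+\Big(\sum_{j\le J}\pi_j\|S_j\|_2^2\Big)^{1/2}\Big),\\
\mathcal R(R)&=\sum_{j>J}\osc(F_j;R)+\osc(\I_{U-V}(u);R)+\osc(\I_{\tilde U-V}(\tilde u);R),
\end{align*}
and $e=\|\mathcal R\|_\Sigma$. By \eqref{Apriori} there is $\lambda$, independent of $J$ and of the two fields, such that $P(\Omega_0\cap\{K_*>\lambda\})\le\eta/2$. From \eqref{Crude}, \eqref{GaugeNorm}, \eqref{Apriori} and Proposition \ref{Nonlinear},
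\begin{equation}\label{esmall}
E_0\big[K^{-d-2}e\big]\le C2^{-J}.
\end{equation}
Summing \eqref{Fine} over $j\le J$ with the Cauchy--Schwarz inequality gives, on $\Omega_0$,
\begin{equation}\label{Basic}
O(R)\le K_*\sum_{n=1}^3G_n(R)\|O\|_{R\cap A_n}+\mathcal R(R).
\end{equation}

\emph{Step 4: the level is not crossed.} We use \eqref{Basic} twice. If $R\subset A_1$, only $n=1$ contributes, and $\|O\|_R\le\delta/J$ by the value of $Z$ at the upper right corner of $R$. For $(r,s)\in A_1$ the four rectangles in \eqref{Quad} lie in $A_1$. Hence
$$
\|O\|_{A_1}\le K_*\|G_1\|_\Sigma\,\delta/J+e .
$$
If $R\subset A_1\cup A_2$, then $\|O\|_{R\cap A_2}\le\delta$ and $\|O\|_{R\cap A_1}\le\|O\|_{A_1}$. In the same way we get
$$
\|O\|_{A_1\cup A_2}\le K_*\|G_1\|_\Sigma\|O\|_{A_1}+K_*\|G_2\|_\Sigma\,\delta+e .
$$
Suppose that $Z(1,1)>\delta$. By continuity $Z$ takes the value $\delta$, so $\|O\|_{A_1\cup A_2}\ge\delta$. Dividing by $\delta$ we obtain
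$$
1\le K_*^2J^{-1}\|G_1\|_\Sigma^2+K_*\|G_2\|_\Sigma+\big(1+K_*\|G_1\|_\Sigma\big)2^{J/2}e .
$$
On $\Omega_0\cap\{K_*\le\lambda\}$ we also have $K\le\lambda$. By \eqref{Gsmall}, \eqref{esmall} and Markov's inequality, the last display holds there with probability at most $\eta/2$ once $J$ is large and $\beta_J$ is small. When it fails, $\sup|z|\le\delta\le2^{-J/4}\le\eta$.
\end{proof}

\section{The Gibbs measure when the potential is smooth}\label{Gibbs}

Let $\mathbb T=\R/\ell\mathbb Z$ and $\mathcal H=L^2(\mathbb T;\R^d)\times H^{-1}(\mathbb T;\R^d)$. Let $\mu_0$ be the $\sigma$-finite law of $(u_0,u_1)=(y+\beta,u_1)$. Here $y$ is distributed according to Lebesgue measure, $\beta$ is a Brownian bridge of length $\ell$, $u_1$ is a white noise, and the three are independent. Under $\mu_0$ the mean $\bar u_0$ has Lebesgue distribution and the other real Fourier coefficients are independent Gaussians. In particular $\mu_0$ is invariant under rotations of $\mathbb T$.

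Taking $y$ standard Gaussian gives an equivalent probability measure $P^\circ$. On an arc of length less than $\ell$, the law of the data under $P^\circ$ is equivalent to their law in Section \ref{Framework}. The Gibbs measure is
$$
d\mu_V=\exp\Big\{-\int_{\mathbb T}V(u_0)\,dx\Big\}\,d\mu_0 .
$$
We recall the classical invariance argument of \cite{Fri,Zhi,MV} in the form we need.

\begin{lemma}\label{SmoothInv}
For $V\in C_c^\infty$, the flow $\Gamma_t$ of \eqref{NLW} on $\mathcal H$ preserves $\mu_V$.
\end{lemma}

\begin{proof}
Let $\Pi_N$ project on the frequencies up to $N$, and let $\Gamma_t^{(N)}$ be the flow with force $-\Pi_N\nabla V(\Pi_Nu)$. It is a finite-dimensional Hamiltonian flow on the low modes and the free flow on the others. By Liouville's theorem it preserves $\exp\{-\int V(\Pi_Nu_0)\}\mu_0$.

The force is bounded and Lipschitz on $L^2$. So $\Gamma_t^{(N)}\to\Gamma_t$ pointwise by Gronwall's lemma, and $\Gamma_{\pm t}^{(N)}$ map bounded sets to bounded sets uniformly in $N$. Bounded sets have finite $\mu_0$-measure. We test against bounded continuous functions with bounded support and use dominated convergence.
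\end{proof}

Let $V_n\in C_c^\infty$ converge in $\K$. We claim that for every $c>0$
\begin{equation}\label{Khas}
\sup_n\sup_yE\exp\Big\{c\int_0^\ell(V_n)_-(y+\beta_x)\,dx\Big\}<\infty .
\end{equation}
For Brownian motion this follows from the Markov property and Khasminskii's lemma \cite{Simon}: the exponential moment up to time $t$ is at most $2$ if $c\kappa_{V_n}(t)\le1/2$. Each half of the bridge, read from its end point, has density at most $2^{d/2}$ with respect to Brownian motion. So \eqref{Khas} follows from the Cauchy--Schwarz inequality.

Put $\mathcal N=\|u_0-\bar u_0\|_{C^{1/4}}+\|u_1\|_{H^{-1}}$. It does not depend on $y$ and has all moments. We have $1+|y|\le(1+|\bar u_0|)(1+|\bar\beta|)$. Together with \eqref{Khas} and rotation invariance this gives, uniformly in $n$ and $x$,
\begin{gather}
\int g(u_0(x))\,d\mu_{V_n}\le C\|g\|_1\qquad(g\ge0),\label{OnePoint}\\
\int(1+|\bar u_0|)^{-d-1}\Big(e^{-2\int V_n(u_0)}+\mathcal N^{2m}\Big)d\mu_0\le C_m\qquad(m\ge1).\label{Weighted}
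\end{gather}
Moreover $\int V_n(u_0)$ converges in $P^\circ$-probability, since $u_0$ is bounded and $u_0(x)$ has a bounded density. Hence the densities $dP^\circ/d\mu_{V_n}$ are tight under $P^\circ$. Let $\Gamma^n_t$ be the flow for $V_n$. By Lemma \ref{SmoothInv}, for every $\eps$ there are $M$ and events $\Omega_n$ with $P^\circ(\Omega_n)\ge1-\eps$ such that
\begin{equation}\label{Transfer}
E^\circ\big[1_{\Omega_n}F(\Gamma_t^n)\big]\le M\int F\,d\mu_{V_n}\qquad\text{for all }t\text{ and }F\ge0 .
\end{equation}

\begin{prop}\label{Uniform}
Let $V_n\in C_c^\infty$ converge in $\K$, and let $u_n$ be the classical solutions on the line. On every $\triangle_L$ the family $(u_n)$ has bounded compression, and $\sup|u_n|$ and the flux of $u_n-w$ are tight.
\end{prop}

\begin{proof}
By finite speed of propagation we may work on the circle of length $4L$ under $P^\circ$. Bounded compression follows from \eqref{OnePoint} and \eqref{Transfer}.

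Fix $m\ge\max(d+1,8)$ and write $u=u_n$. By \eqref{Weighted} and \eqref{Transfer}, the variables
$$
\int_0^L(1+|\bar u(t)|)^{-d-1}\mathcal N(t)^m\,dt
$$
are tight, where $\mathcal N(t)=\mathcal N(\Gamma_t^n)$. Since $|\frac d{dt}\log(1+|\bar u|)|\le C\mathcal N/(1+|\bar u|)$, it follows that $\sup_{t\le L}|\bar u|$ is tight. Hence so is $\int_0^L\mathcal N^m$.

Let $u^{(j)}$ be the dyadic blocks of $u-\bar u$ in the variable $x$. Then $\|u^{(j)}\|_\infty\le C2^{-j/4}\mathcal N$ and $\|\partial_tu^{(j)}\|_\infty\le C2^{3j/2}\mathcal N$. The fundamental theorem of calculus gives
$$
\sup_{t\le L}\|u^{(j)}(t)\|_\infty^m\le C2^{-j(m-1)/4+3j/2}\int_0^L\mathcal N^m\le C2^{-j/4}\int_0^L\mathcal N^m .
$$
Summing the $m$-th roots shows that $\sup|u_n|$ is tight. The flux is tight by Lemma \ref{Flux}.
\end{proof}

\section{Well-posedness when the potential is square integrable}\label{MainSection}

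We can now state and prove the main theorem.

\begin{thm}\label{Main}
Let $d\ge1$ and $V\in L^2_{loc}(\R^d)$. Then \eqref{NLW} has at most one solution in the sense of Definition \ref{Solution}, up to almost sure equality.

If $V_-$ is in the Kato class, a solution $u$ exists for all times. If $V_n\to V$ in $\K$, the corresponding solutions satisfy $\|u_n-u\|_{*,L}\to0$ in probability for every $L$. Almost surely,
$$
u-w\in C([0,\infty);H^1_{loc})\cap C^1([0,\infty);L^2_{loc}).
$$
\end{thm}

\begin{proof}
We work on $\triangle_1$ in null coordinates.

\emph{Uniqueness.} Let $u,\tilde u$ be solutions and $\eps>0$. Choose $M$, $b$ and a common event $\Omega'$ such that both fields satisfy \eqref{A1} and \eqref{A2} and are bounded by $b$ on $\Omega'$. Let $\chi$ be the cut-off from Section \ref{Characteristics}. Then \eqref{Two} holds for every $\alpha$, with $\chi V$ in place of $V$, $U$ and $\tilde U$. Proposition \ref{Stable} gives $P(u\ne\tilde u)\le65\eps$.

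\emph{Convergence of classical solutions.} Let $V_n\in C_c^\infty$ converge to $V$ in $\K$. By Proposition \ref{Uniform}, the same choices can be made for each pair $u_n,u_{n'}$, with $M$ and $b$ independent of the pair. Apply Proposition \ref{Stable} to $\chi V$ with $U=\chi V_n$ and $\tilde U=\chi V_{n'}$. It shows that $(u_n)$ is Cauchy in probability for the uniform norm.

For any $U\in C_c^\infty$ we have on $\Omega_0$
$$
v_n-v_{n'}=\I_{\chi V_n-U}(u_n)+\big(\I_U(u_n)-\I_U(u_{n'})\big)-\I_{\chi V_{n'}-U}(u_{n'}).
$$
In the norm $\|\cdot\|_*$ the middle term is at most $C_U\sup|u_n-u_{n'}|$. By Proposition \ref{Nonlinear} the other two are small for large $n,n'$ if $U$ is close to $\chi V$ in $L^2$. So $v_n$ converges in probability in $\|\cdot\|_*$ to a limit $v$. Since $v_n\in C^1$, it also converges in the energy norm, uniformly in time. The limits on different triangles agree, and we put $u=w+v$.

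\emph{The limit is a solution.} Conditions (S1) and (S2) follow from the convergence. For (S3), let $\Omega_n'$ be the events in \eqref{A1} for $u_n$, and let $\Theta$ be a weak limit point of $1_{\Omega_n'}$ in $L^2(\Omega)$. Then $0\le\Theta\le1$ and $E\Theta\ge1-\eps$. Also $E[\Theta\iint g(u)]\le M\|g\|_1$ for nonnegative $g\in C_c$, hence for all Borel $g\ge0$. The event $\{\Theta\ge1/2\}$ gives (S3) with $2\eps$ and $2M$.

Finally, where $\sup|u_n|\le b$ we have
$$
v_n-\I_{\chi V}(u)=\I_{\chi V_n-U}(u_n)+\big(\I_U(u_n)-\I_U(u)\big)+\I_{U-\chi V}(u).
$$
Arguing as before, $v=\I_{\chi V}(u)$ a.s.\ on $\{\sup|u|<b\}$, which is (S4).

\emph{General sequences.} Let $V_n\to V$ in $\K$. Mollifying and cutting off $V_n$ gives $V_n'\in C_c^\infty$ with $\|V_n'-V_n\|_{L^2(|y|\le n)}\le1/n$, whose solution satisfies $P(\|u_n'-u_n\|_*>1/n)\le1/n$. Then $V_n'\to V$ in $\K$, and the smooth case applies.
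\end{proof}

On the circle we iterate this result with the help of the invariant measure, in the manner of \cite{Bou}.

\begin{thm}\label{Circle}
Let $V\in\K$, and let $V_n\in C_c^\infty$ converge to $V$ in $\K$. For every $T$ the flows $\Gamma^n$ converge in $P^\circ$-probability in $C([-T,T];\mathcal H)$. The limit $\Gamma$ does not depend on the sequence. For all $t,t'$ we have $\Gamma_{t+t'}=\Gamma_{t'}\circ\Gamma_t$ almost everywhere, and $\Gamma_t$ preserves $\mu_V$.
\end{thm}

\begin{proof}
Four triangles with bases of length $\ell/2$ cover $[0,\ell/8]\times\mathbb T$. So Theorem \ref{Main} and time reversal give the convergence for $T=\ell/8$.

Suppose that $\Gamma_t^n\to\Gamma_t$ in probability for some $t$. Given $\eps$, choose a ball $\mathbb B\subset\mathcal H$ which contains each $\Gamma_t^n$ with probability at least $1-\eps$. By \eqref{Transfer} and \eqref{Weighted}, for every Borel set $A$,
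$$
P^\circ(\Gamma_t^n\in A)\le2\eps+M\mu_{V_n}(A\cap\mathbb B)\le2\eps+C_\eps\,\mu_0(A\cap\mathbb B)^{1/2}.
$$
Thus the laws of $\Gamma_t^n$, together with their limit, are uniformly absolutely continuous with respect to $P^\circ$. By Lusin's theorem, $F_n\circ\Gamma_t^n\to F\circ\Gamma_t$ in probability whenever $F_n\to F$ in probability with values in a Polish space.

Taking $F_n=\Gamma^n|_{[-\ell/8,\ell/8]}$ gives convergence for all $T$ by induction. Taking $F_n=\Gamma_{t'}^n$ gives the group law. Interlacing two sequences shows that the limit is unique.

For bounded continuous $F,F'\ge0$ with bounded support, Lemma \ref{SmoothInv} gives
$$
\int F(\Gamma_t^n)F'\,d\mu_{V_n}=\int F\,F'(\Gamma_{-t}^n)\,d\mu_{V_n}.
$$
By \eqref{Weighted} the densities of $\mu_{V_n}$ converge in $L^1(\mu_0)$ on every ball. We pass to the limit and then let $F'$ increase to $1$.
\end{proof}

We end by showing that for $d=1$ the exponent two in Theorem \ref{Main} cannot be lowered. The statement concerns the norm $\|\cdot\|_*$; it does not exclude convergence in weaker topologies.

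\begin{prop}\label{Sharp}
Let $d=1$ and $V\in L^1_{loc}\setminus L^2_{loc}$. If $V_n\in C_c^\infty$ and $V_n\to V$ in $L^1_{loc}$, then $\|u_n-w\|_*$ is not tight.
\end{prop}

\begin{proof}
Choose $y_0$ such that $V$ is not square integrable on any neighbourhood of $y_0$. By Fatou's lemma the integral of $V_n^2$ over each such neighbourhood tends to infinity. The event
$$
\Omega^*=\{u_0<y_0\text{ on }[-1,-\tfrac12],\ u_0>y_0\text{ on }[\tfrac12,1]\}
$$
has positive probability. Suppose that $\|v_n\|_*$ is tight. Then for some $M$ the events $\Omega_n=\Omega^*\cap\{\|v_n\|_*<M,\ \sup|u_n|\le M\}$ have probability at least $P(\Omega^*)/2$.

Let $H_n(r)$ be the event that $u_n(r,\cdot)$ hits $y_0$ on $[1-r,1]$, and define $H_n'(s)$ symmetrically. Let $r,s\in[3/4,1]$. On $\Omega^*$ the values of $u_n$ at the feet of the two characteristics lie on opposite sides of $y_0$, and the characteristics meet at $(r,s)$. So either $H_n(r)$ holds for all such $r$, or $H_n'(s)$ holds for all such $s$. Hence
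\begin{equation}\label{Hit}
\int_0^1P(\Omega_n\cap H_n(r))\,dr+\int_0^1P(\Omega_n\cap H_n'(s))\,ds\ge P(\Omega^*)/8 .
\end{equation}
We show that the first integral tends to zero; the second is symmetric.

Fix $r$. Put $X=u_n(r,\cdot)$, $N_s=\int_{1-r}^sV_n(X)\,dW$ and $\tau_n(r)=\langle N\rangle_1$. With $\Phi_n(y)=\int_0^yV_n$, It\^o's formula and the equation give
$$
N_s=\Phi_n(X_s)-\Phi_n(X_{1-r})+\tfrac12\partial_rv_n(r,s)-\int_{1-r}^sV_n(X)\,\partial_sv_n .
$$
On $\Omega_n$ we therefore have $|N_s|\le C+p_n(r)+M\langle N\rangle_s^{1/2}$, where $p_n=\sup_s|\partial_rv_n|$ satisfies $\|p_n\|_2\le M$. The martingale $N$ is a time change of a Brownian motion $\hat W$. So for all $\lambda,T>0$
$$
\int_0^1P(\Omega_n\cap\{\tau_n(r)>T\})\,dr\le\frac{M^2}{\lambda^2}+P\big(|\hat W_t|\le C+\lambda+M\sqrt t\text{ for all }t\le T\big).
$$
By the law of the iterated logarithm, this is arbitrarily small for suitable $\lambda$ and $T$.

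Now consider the Brownian path $X^0=w(r,\cdot)$ on $[1-r,1]$. Its local time is continuous, and it is a.s.\ positive at $y_0$ on the event that $X^0$ hits $y_0$. On that event $\int V_n^2(X^0)\to\infty$. Stop the drift of $X$ when its squared $L^2$ norm reaches $M^2$. Girsanov's theorem and the Cauchy--Schwarz inequality give
$$
P\big(\Omega_n\cap H_n(r)\cap\{\tau_n(r)\le T\}\big)\le e^{M^2/2}P\Big(X^0\text{ hits }y_0,\ \int V_n^2(X^0)\le T\Big)^{1/2}\to0 .
$$
By dominated convergence in $r$, the last two displays contradict \eqref{Hit}.
\end{proof}

\section{Appendix}

We prove Lemma \ref{Pointwise}. The quantities $\bar p,\bar q,S_j,\bar\rho_j,\zeta$ are evaluated at $(r,s)$, and the constant in $\sigma$ may change from line to line.

For $\tau\in[0,1]$ consider the function $g_\tau=y+\tau v+(1-\tau)\tilde v$ on the cell. Since $v$ and $\tilde v$ vanish on the axes,
$$
|\delta_1g_\tau|\le k^{-2}\bar p,\qquad|\delta_2g_\tau|\le k^{-2}\bar q,\qquad|\delta_{12}g_\tau|\le k^{-3}S_j .
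$$
The Cauchy--Schwarz inequality gives $k^{-2}(\bar p+\bar q)\le K/k$. So $g_\tau$ takes its values in the ball of radius $K/k$ around $g_\tau(r,s)$.

Suppose that $g_\tau(r,s)$ is within $1/k$ of $u(r,s)$ or of $\tilde u(r,s)$. Then $\rho_j\le\sigma$ on this ball, by \eqref{Peetre}. For any smooth $F$, with suprema taken over the ball and over the cell,
$$
|\delta_{12}F(g_\tau)|\le\sup|\nabla F|\,|\delta_{12}g_\tau|+\sup|\nabla^2F|\,\sup|\delta_1g_\tau|\,\sup|\delta_2g_\tau| .
$$
Hence for $n=0,1$ the function $\Theta=\nabla^nf(g_\tau)$ satisfies
\begin{equation}\label{Theta}
\begin{gathered}
|\Theta|\le\sigma k^{n+1},\qquad|\delta_1\Theta|\le\sigma k^n\bar p,\qquad|\delta_2\Theta|\le\sigma k^n\bar q,\\
|\delta_{12}\Theta|\le\sigma k^{n-1}(S_j+\bar p\bar q).
\end{gathered}
\end{equation}

The supposition always holds for $\tau=0$ and $\tau=1$, and $X_f=f(g_1)-f(g_0)$. So \eqref{Theta} with $n=0$ proves the bounds with $(k^{-1},0,0,0)$ in place of $\zeta$. If $\zeta^0\ge1/k$, they imply the bounds with $\zeta$.

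If $\zeta^0<1/k$, then $|z|<1/k$ on the cell and the supposition holds for every $\tau$. Write $X_f=\Theta z$ with $\Theta=\int_0^1\nabla f(g_\tau)\,d\tau$. This $\Theta$ satisfies \eqref{Theta} with $n=1$, and by the definition of $\zeta$,
$$
|z|\le\zeta^0,\qquad|\delta_1z|\le k^{-1}\zeta^1,\qquad|\delta_2z|\le k^{-1}\zeta^2,\qquad|\delta_{12}z|\le k^{-2}\zeta^3 .
$$
The product rule for increments gives
\begin{gather*}
|X_f|\le\sigma k^2\zeta^0,\qquad|\delta_1X_f|\le\sigma k(\zeta^1+\bar p\,\zeta^0),\qquad|\delta_2X_f|\le\sigma k(\zeta^2+\bar q\,\zeta^0),\\
|\delta_{12}X_f|\le\sigma\big(\zeta^3+\bar p\,\zeta^2+\bar q\,\zeta^1+(S_j+\bar p\bar q)\zeta^0\big).
\end{gather*}
These are the four claimed bounds.\qed

\end{document}
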